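# Bundles over posets without local trivializations or covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts, Ruzzi and Vasselli proved that principal net bundles and connections over a poset are equivalent to non-abelian 1-cocycles and connection 1-cochains. They also proved that a poset of contractible open sets computes the locally constant cohomology of a space. We give short, self-contained proofs of both theorems. The first follows by choosing a point in each fibre. The second follows by bracketing one product in two ways. The isomorphism between the fundamental groups of the poset and the space, previously an input, becomes a corollary.

## 1. The theorems

We use the definitions of [RRV], with simplices written out. Fix a group $G$, regarded also as a category with one object.

If $z'$ and $z$ assign elements of $G$ to the arrows of a graph or category, a *morphism* $z'\to z$ is a $G$-valued function $k$ on the vertices such that
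$$k_y\,z'(e)=z(e)\,k_x\qquad\text{for every arrow }e\colon x\to y. \tag{1}$$
Morphisms compose pointwise and are invertible. For a category $C$, let $\mathrm{Fun}(C,G)$ be the category of functors $C\to G$, and $[C,G]$ its set of isomorphism classes.

**Posets.** An *edge* of a poset $K$ is a triple $e=(o;a,b)$ with $a,b\le o$. It goes from $b$ to $a$, has *support* $o$, and has *reverse* $\bar e=(o;b,a)$. A *triangle* is a triple of edges
$$e=(o;a,b),\qquad e'=(o';b,c),\qquad e''=(o'';a,c)$$
whose supports have a common upper bound. Edges and triangles are the 1-simplices and the boundaries of 2-simplices of the simplicial set $\tilde\Sigma_*(K)$ of [RRV]. The *nerve edges* are the edges $(a;a,b)$, and a *nerve triangle* is a triangle of nerve edges.

For a function $u$ from edges to $G$, consider the equations
$$u(e)\,u(e')=u(e''), \tag{2}$$
$$u(\bar e)=u(e)^{-1}. \tag{3}$$
A *cocycle* satisfies (2) on all triangles. A *connection cochain* satisfies (2) on nerve triangles and (3) on all edges. With the morphisms (1), these form categories $\mathrm Z^1(K,G)$ and $\mathrm U^1(K,G)$. The set of isomorphism classes of cocycles is $\mathrm H^1(K,G)$.

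Edge paths, modulo $ee'\sim e''$ for all triangles, form the groupoid $\Pi K$. Its identities are the edges $(a;a,a)$, and $\bar e$ is inverse to $e$. When $\Pi K$ is connected, its vertex group is $\pi_1(K)$.

**Bundles.** A *torsor* is a nonempty set with a free and transitive right $G$-action. A *principal net bundle* is a disjoint union $P$ of torsors $P_a$, $a\in K$, with equivariant bijections $J_{ab}\colon P_b\to P_a$ for $b\le a$, such that $J_{ab}J_{bc}=J_{ac}$.

A *connection* on $P$ assigns to each edge $e=(o;a,b)$ an equivariant bijection $U(e)\colon P_b\to P_a$, with $U(\bar e)=U(e)^{-1}$ and $U(a;a,b)=J_{ab}$. Morphisms are fibre-preserving equivariant maps commuting with $J$, respectively with $U$. This gives the categories $\mathscr P(K,G)$ of bundles and $\mathscr U(K,G)$ of bundles with connection.

> **Theorem A** ([RRV, Theorem 6.7]). For every poset $K$ and group $G$ there are equivalences of categories
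> $$\text{(i)}\ \ \mathrm Z^1(K,G)\simeq\mathscr P(K,G),\qquad\qquad \text{(ii)}\ \ \mathrm U^1(K,G)\simeq\mathscr U(K,G).$$

**Spaces.** A *Čech cocycle* on an open cover $A$ of a space $M$ is a family of locally constant maps $f_{ab}\colon a\cap b\to G$, for $a,b\in A$, with $f_{ab}f_{bc}=f_{ac}$ on $a\cap b\cap c$. It is *equivalent* to a Čech cocycle $f'$ on a cover $A'$ if there are locally constant maps $v_{aa'}\colon a\cap a'\to G$, for $a\in A$ and $a'\in A'$, with
$$v_{aa'}\,f'_{a'b'}=f_{ab}\,v_{bb'}\qquad\text{on }a\cap b\cap a'\cap b'. \tag{4}$$
The set of classes is $\mathrm H^1_{lc}(M,G)$. We write $\Pi M$ for the fundamental groupoid of $M$, and $\mathrm{Hom}(\pi,G)/G$ for homomorphisms modulo conjugation.

> **Theorem B** ([RRV, Theorem 8.2]). Let $M$ be a nonempty path-connected space. Let $K$ be a base of nonempty path-connected open sets, ordered by inclusion, such that every loop in a member of $K$ is null-homotopic in $M$. Then $\Pi K$ is connected, and there are bijections, natural in $G$,
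> $$\mathrm H^1(K,G)\cong \mathrm{Hom}(\pi_1(K),G)/G\cong \mathrm{Hom}(\pi_1(M),G)/G\cong \mathrm H^1_{lc}(M,G).$$
> Every class in $\mathrm H^1_{lc}(M,G)$ has a representative on any prescribed open cover refining $K$.

In [RRV], $M$ is paracompact and $K$ is the base of all contractible open sets, which is a special case. That paper works with locally finite covers. The last sentence of Theorem B accounts for this convention; see §5.

## 2. Earlier proofs, and what is new

**Theorem A.** The proof in [RRV] uses nine preparatory results (4.4, 5.4–5.6, 6.1–6.4 and 6.6). It constructs local trivializations and transition functions, rebuilds a bundle as a quotient of a union of charts, and then constructs two natural isomorphisms.

Our proof needs one lemma and no charts or quotients. Its idea, that a torsor with a chosen point is a copy of $G$, is standard. The total space $K\times G$ is an instance of the Grothendieck construction. Barmak and Minian [BM] use it to classify regular coverings of locally finite posets; compare also Quillen [Q, §1]. We observe that it handles non-flat connections and all morphisms at once.

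**Theorem B.** The proof in [RRV] quotes three results:

- the classification of poset cocycles [RR, Proposition 3.8];
- Ruzzi's theorem that $\pi_1(K)\cong\pi_1(M)$ [Ru, Theorem 2.18];
- Steenrod's classification of bundles with totally disconnected structure group [St, §13].

The sequel [RRV2] also takes Ruzzi's theorem as an input. I know two other routes. One replaces Ruzzi's theorem by the stronger weak-equivalence theorems of McCord [Mc] or Dugger and Isaksen [DI], and still needs the classification of bundles. The other glues a covering space from a cocycle, and then needs path lifting, homotopy lifting and the classification of coverings.

**The contribution** is a proof of Theorem B that uses none of these results. The two topological inputs of [RRV] are replaced by the single Proposition 4. It derives both a Čech cocycle and its parallel transport from one family of possibly discontinuous functions. No auxiliary space is built, no square is cut into a grid, and no edge path is deformed. The topological tools are just compactness and connectedness of $[0,1]$.

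The novelty I claim is this short route, rather than the statements or the individual devices. Multiplying transition functions along a path is classical [St]. Comparing two cohomology theories through a common object is the idea of Weil's double complex [W]. Studying fundamental groups through non-abelian $\mathrm H^1$ follows Olum [O]; see also Ivanov [I].

## 3. Proof of Theorem A

A functor $K\to G$ is a family of elements $z_{ab}$, for $b\le a$, with $z_{ab}z_{bc}=z_{ac}$. This forces $z_{aa}=1$.

**Lemma 1.** *Restriction to nerve edges, $z_{ab}=z(a;a,b)$, is an isomorphism of categories $\mathrm Z^1(K,G)\to\mathrm{Fun}(K,G)$.*

*Proof.* A cocycle restricts to a functor, by (2) on nerve triangles. Equation (2) also gives $z(o;o,a)\,z(o;a,b)=z(o;o,b)$, that is,
$$z(o;a,b)=z_{oa}^{-1}z_{ob}. \tag{5}$$
So the restriction determines the cocycle.

Conversely, given a functor, define $z$ by (5). This extends the functor. The right side of (5) is unchanged when $o$ is replaced by $p\ge o$, because $z_{pa}=z_{po}z_{oa}$ and $z_{pb}=z_{po}z_{ob}$. In a triangle we may therefore replace all three supports by a common upper bound, and then (2) telescopes.

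Finally, by (5), equation (1) holds on all edges if it holds on nerve edges. ∎

**Proof of Theorem A.** We begin with (ii). The family $J$ is the restriction of $U$ to nerve edges. So an object of $\mathscr U(K,G)$ is just a family of torsors with equivariant bijections $U(e)$ satisfying (2) on nerve triangles and (3) on all edges. A morphism is a family of equivariant maps satisfying (1). These are the equations defining $\mathrm U^1(K,G)$, with equivariant maps in place of group elements.

The equivariant maps $\varphi\colon G\to G$ are exactly the left multiplications, since $\varphi(h)=\varphi(1)h$. They compose as elements of $G$ multiply. Hence we get a fully faithful functor $\mathrm U^1(K,G)\to\mathscr U(K,G)$ by sending $u$ to
$$P=K\times G,\qquad U(e)(b,h)=(a,\,u(e)h)\quad\text{for }e=(o;a,b),$$
and sending a morphism $k$ to $(a,h)\mapsto(a,k_ah)$.

This functor is essentially surjective. Given any $(P,U)$, choose $p_a\in P_a$ for each $a$, and define $u$ by
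$$U(e)\,p_b=p_a\,u(e).$$
The bijection $(a,h)\mapsto p_ah$ identifies $U(e)$ with left multiplication by $u(e)$. So $u$ satisfies the same equations as $U$, and this bijection is an isomorphism from the image of $u$ to $(P,U)$. This proves (ii).

The same argument, using only nerve edges and omitting (3), gives $\mathrm{Fun}(K,G)\simeq\mathscr P(K,G)$. With Lemma 1, this proves (i). ∎

## 4. Proof of Theorem B

The next lemma mirrors Lemma 1: we shrink a neighbourhood instead of enlarging a support.

**Lemma 2.** *Let $K$ be a base of nonempty connected open sets of a space. Čech cocycles $f$ on the cover $K$ correspond bijectively to functors $z\colon K\to G$, where $z_{ab}$ is the value of $f_{ab}$ on $b\subseteq a$. For two such cocycles, the following are equivalent:*

1. *the functors $z$ and $z'$ are isomorphic;*
2. *there are constants $k_a\in G$ with $k_af'_{ab}=f_{ab}k_b$ for all $a,b$;*
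3. *the cocycles $f$ and $f'$ are equivalent.*

*Proof.* If $b\subseteq a$, then $f_{ab}$ is constant because $b$ is connected. The cocycle identity makes $z$ a functor. It also gives
$$f_{ab}(x)=z_{ac}\,z_{bc}^{-1}\qquad\text{for }c\in K\text{ with }x\in c\subseteq a\cap b. \tag{6}$$
So $z$ determines $f$.

Conversely, let $z$ be a functor. The right side of (6) is unchanged when $c$ shrinks, and any two choices of $c$ contain a third. So (6) defines $f_{ab}$. This function is constant on each $c$, hence locally constant. Choosing one $c$ inside a triple intersection gives the cocycle identity. Choosing $c=b$ when $b\subseteq a$ recovers $z$.

Condition 1 implies 2 by (6), and 2 implies 1 by restriction. Given 2, put $v_{aa'}=f_{aa'}k_{a'}$. Both sides of (4) then equal $f_{ab'}k_{b'}$, so 3 holds. Given 3, the function $v_{aa}$ has a constant value $k_a$ on the connected set $a$. Then (4) with $a'=a$ and $b'=b$ gives 2. ∎

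We also need a standard fact about groupoids.

**Lemma 3.** *If $\Gamma$ is a connected groupoid with vertex group $\pi$ at $o$, restriction is a bijection $[\Gamma,G]\to\mathrm{Hom}(\pi,G)/G$.*

*Proof.* Isomorphic functors have conjugate restrictions. Choose arrows $p_x\colon o\to x$ with $p_o=1$. A homomorphism $\rho\colon\pi\to G$ extends to the functor $T_\rho(\gamma)=\rho(p_y^{-1}\gamma p_x)$, for $\gamma\colon x\to y$. Conjugate homomorphisms give isomorphic functors. If $T$ is any functor restricting to $\rho$, then $k_x=T(p_x)$ is an isomorphism $T_\rho\to T$. ∎

Now let $M$ and $K$ be as in Theorem B. We use two elementary facts. First, given an open cover, every path can be cut into finitely many pieces, each lying in a member of the cover. Second, since $M$ is locally path-connected, a function on an open set is locally constant exactly when it is constant along every path in that set.

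**Proposition 4.** *There is a bijection $\mathrm H^1_{lc}(M,G)\cong[\Pi M,G]$, natural in $G$. Every class has a representative on any open cover refining $K$.*

*Proof.* A *frame* on an open cover $A$ is a family of functions $s_a\colon a\to G$, not assumed continuous, such that the functions
$$f_{ab}=s_a^{-1}s_b \tag{7}$$
are locally constant. Products and inverses are pointwise. These $f_{ab}$ form a Čech cocycle. The proof rests on the equivalence
$$s_a(x)^{-1}s_b(x)=s_a(y)^{-1}s_b(y)\iff s_a(y)s_a(x)^{-1}=s_b(y)s_b(x)^{-1}. \tag{8}$$

**Step 1. Every Čech cocycle comes from a frame.** For each $x\in M$, choose $\alpha(x)\in A$ containing $x$, and put $s_a(x)=f_{\alpha(x)a}(x)$. The cocycle identity gives (7).

**Step 2. A frame determines a unique functor $T\colon\Pi M\to G$ such that**
$$T(\gamma)=s_a(y)\,s_a(x)^{-1}\qquad\text{for every path }\gamma\text{ in }a\in A\text{ from }x\text{ to }y. \tag{9}$$

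Given any path $\gamma$, choose $0=t_0<\dots<t_n=1$ and $a_i\in A$ with $\gamma[t_{i-1},t_i]\subseteq a_i$. Put $x_i=\gamma(t_i)$. Condition (9) forces the definition
$$
\begin{aligned}
T(\gamma)&=\big[s_{a_n}(x_n)\,s_{a_n}(x_{n-1})^{-1}\big]\cdots\big[s_{a_1}(x_1)\,s_{a_1}(x_0)^{-1}\big]\\[2pt]
&=s_{a_n}(x_n)\;f_{a_na_{n-1}}(x_{n-1})\cdots f_{a_2a_1}(x_1)\;s_{a_1}(x_0)^{-1}.
\end{aligned}
$$

The first line shows that $T(\gamma)$ is well defined. If a piece of $\gamma$ lies in $a\cap b$, then $f_{ab}$ is constant along it, so by (8) its bracket is the same for $a$ and for $b$. Inserting a division point does not change the product, and any two partitions have a common refinement. The first line also shows that $T$ is multiplicative under concatenation.

The second line shows homotopy invariance. Let $(\gamma_r)_{r\in[0,1]}$ be a homotopy with fixed endpoints. By compactness, a choice of the $t_i$ and $a_i$ that works for $\gamma_{r_0}$ works for all $r$ near $r_0$. The two outer factors do not depend on $r$. Each inner factor $f_{a_{i+1}a_i}(\gamma_r(t_i))$ is locally constant in $r$. So $r\mapsto T(\gamma_r)$ is locally constant on $[0,1]$, hence constant.

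**Step 3. Every functor $T$ comes from a frame on any cover refining $K$.** For $a\in K$, choose $x_a\in a$ and put
$$s_a(x)=T(\text{a path in }a\text{ from }x_a\text{ to }x).$$
This is well defined because loops in $a$ are null-homotopic in $M$. Functoriality gives (9). By (8), $s_a^{-1}s_b$ is then constant along paths in $a\cap b$, so $s$ is a frame on $K$.

For a cover refining $K$, choose for each member a set $a\in K$ containing it, and restrict $s_a$. This gives a frame that still satisfies (9).

**Step 4. Two frames have equivalent cocycles if and only if they have isomorphic functors.** Let $s$ and $s'$ be frames on $A$ and $A'$, with cocycles $f,f'$ and functors $T,T'$. By (7), equation (4) says precisely that the functions $s_a\,v_{aa'}\,(s'_{a'})^{-1}$ agree on overlaps. Hence
$$k=s_a\,v_{aa'}\,(s'_{a'})^{-1}\qquad\text{on }a\cap a'$$
defines a bijection between all families $v$ satisfying (4), locally constant or not, and all functions $k\colon M\to G$. For a path $\gamma$ in $a\cap a'$ from $x$ to $y$, equation (9) gives
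$$
\begin{aligned}
k(y)\,T'(\gamma)&=s_a(y)\;v_{aa'}(y)\;s'_{a'}(x)^{-1},\\
T(\gamma)\,k(x)&=s_a(y)\;v_{aa'}(x)\;s'_{a'}(x)^{-1}.
\end{aligned}
$$
Every path is a concatenation of such paths. So $k$ is a morphism $T'\to T$ exactly when every $v_{aa'}$ is constant along paths, that is, locally constant.

By Steps 1–3, frames map onto Čech cocycles and onto functors. By Step 4, these two maps induce a bijection between the sets of classes. It is natural in $G$ because homomorphisms preserve (7) and (9). The statement about covers is Step 3. ∎

**Proof of Theorem B.** Two members of $K$ that meet contain a common member, so they lie in the same component of $\Pi K$. Taking the union of the members in each component therefore partitions $M$ into nonempty open sets. Since $M$ is connected, so is $\Pi K$.

By the definition of $\Pi K$, cocycles are the same as functors $\Pi K\to G$. Lemma 3 thus gives
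$$\mathrm H^1(K,G)\cong\mathrm{Hom}(\pi_1(K),G)/G.$$
Lemmas 1 and 2 identify $\mathrm H^1(K,G)$ with the set of classes in $\mathrm H^1_{lc}(M,G)$ represented on the cover $K$. By Proposition 4, these are all the classes. Proposition 4 and Lemma 3 now give
$$\mathrm H^1(K,G)\cong\mathrm H^1_{lc}(M,G)\cong[\Pi M,G]\cong\mathrm{Hom}(\pi_1(M),G)/G.$$
All these maps commute with homomorphisms $G\to G'$. The last assertion of the theorem is part of Proposition 4. ∎

## 5. Complements

**Locally finite covers.** By the last assertion of Theorem B, the set $\mathrm H^1_{lc}(M,G)$ is unchanged if we allow only a given class of open covers, provided that one of them refines $K$. For paracompact $M$, the class of locally finite covers qualifies.

The definition in [RRV] uses locally finite covers by members of $K$ and presupposes that one exists. Whenever one does, this class also qualifies, so their set equals ours. If none existed, their set would be empty, and their theorem would have to be read with the usual Čech set. They identify their set with that one, and it is the set used here. Thus Theorem B covers both readings.

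**Corollary 5** (Ruzzi [Ru]). *Under the hypotheses of Theorem B, $\pi_1(K)\cong\pi_1(M)$.*

*Proof.* This is Yoneda's argument. Let
$$\Phi\colon\mathrm{Hom}(\pi_1(K),G)/G\to\mathrm{Hom}(\pi_1(M),G)/G$$
be the natural bijection. Taking $G=\pi_1(K)$, write $\Phi[\mathrm{id}]=[\varphi]$. Taking $G=\pi_1(M)$, write $\Phi^{-1}[\mathrm{id}]=[\psi]$. Naturality gives $[\psi\varphi]=\Phi[\psi]=[\mathrm{id}]$ and $[\varphi\psi]=\Phi^{-1}[\varphi]=[\mathrm{id}]$. Both composites are inner automorphisms, so $\varphi$ is an isomorphism. ∎

Finally, we recover the explicit form of Theorem B given in [RRV]. Give $K$ the topology with base ${\downarrow}a=\{c:c\le a\}$, $a\in K$. The set $\mathrm H^1_c(K^\circ,G)$ of [RRV] consists of the Čech cocycles $\xi$ on this base, modulo condition 2 of Lemma 2.

**Corollary 6** ([RRV, Proposition 8.4]). *Under the hypotheses of Theorem B, the rule $f_{ab}(x)=\xi_{ab}(c)$, for $x\in c\subseteq a\cap b$, induces a bijection $\mathrm H^1_c(K^\circ,G)\to\mathrm H^1_{lc}(M,G)$.*

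*Proof.* The sets ${\downarrow}a$ are nonempty and connected, and they form a poset isomorphic to $K$. Lemma 2, applied to the space $K$, gives $\mathrm H^1_c(K^\circ,G)\cong[K,G]$. The proof of Theorem B gives $[K,G]\cong\mathrm H^1_{lc}(M,G)$. The composite is the stated rule, because by (6) both $\xi_{ab}(c)$ and $f_{ab}(x)$ equal $z_{ac}z_{bc}^{-1}$. ∎

## References

- [BM] J. A. Barmak and E. G. Minian, *G-colorings of posets, coverings and presentations of the fundamental group*, arXiv:1212.6442.
- [DI] D. Dugger and D. C. Isaksen, *Hypercovers in topology*, arXiv:math/0111287.
- [I] N. V. Ivanov, *Non-abelian cohomology and Seifert–van Kampen theorem*, arXiv:2310.18886.
- [Mc] M. C. McCord, *Homotopy type comparison of a space with complexes associated with its open covers*, Proc. Amer. Math. Soc. 18 (1967), 705–708.
- [O] P. Olum, *Non-abelian cohomology and van Kampen's theorem*, Ann. of Math. 68 (1958), 658–668.
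- [Q] D. Quillen, *Higher algebraic K-theory I*, in Lecture Notes in Mathematics 341, Springer, 1973.
- [RR] J. E. Roberts and G. Ruzzi, *A cohomological description of connections and curvature over posets*, arXiv:math/0604173.
- [RRV] J. E. Roberts, G. Ruzzi and E. Vasselli, *A theory of bundles over posets*, arXiv:0707.0240. Numbering follows the arXiv version.
- [RRV2] J. E. Roberts, G. Ruzzi and E. Vasselli, *Net bundles over posets and K-theory*, arXiv:0802.1402.
- [Ru] G. Ruzzi, *Homotopy of posets, net-cohomology and superselection sectors in globally hyperbolic spacetimes*, arXiv:math-ph/0412014.
- [St] N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.
- [W] A. Weil, *Sur les théorèmes de de Rham*, Comment. Math. Helv. 26 (1952), 119–145.
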